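\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Constant curvature metrics with two corners]{A short proof of the classification of constant curvature metrics on a disk with two corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A basic question about a Riemann surface with marked points is whether it carries a conformal metric of constant curvature with prescribed angles at those points. Without marked points, the uniformization theorem provides such a metric. With them, obstructions appear. The simplest one was found by Troyanov \cite{T}: on a sphere with two conical points, the two angles must agree. Jost, Wang and Zhou \cite{JWZ} proved the counterpart for the disk and classified the finite energy solutions of the corresponding Liouville equation. In this paper we give a short and elementary proof of their classification.

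We first recall the statements. A conformal metric has a \emph{corner of order} $\alpha>-1$ at a boundary point if, in a coordinate $z$ centered there, it equals $|z|^{2\alpha}e^{u}|dz|^2$ with $u$ smooth for $z\ne0$ and continuous at $0$. The angle of the corner is $\pi(\alpha+1)$.

\begin{thm}[\cite{JWZ}]\label{thm1}
Let $\alpha_1,\alpha_2>-1$. The following are equivalent.
\begin{enumerate}
\item The unit disk carries a conformal metric of constant Gauss curvature, with corners of orders $\alpha_1,\alpha_2$ at $1,-1$, for which each of the two remaining boundary arcs has constant geodesic curvature.
\item $\alpha_1=\alpha_2$.
\end{enumerate}
\end{thm}

The main theorem of \cite{JWZ} prescribes only one corner and replaces the other by a finiteness condition. Write $z=s+it$ and $\R^2_+=\{t>0\}$. Given $\alpha>-1$ and $c_1,c_2\in\R$, consider
\begin{equation}\label{eq}
\left\{
\begin{aligned}
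-\Delta u&=|z|^{2\alpha}e^u &&\text{in }\R^2_+,\\
\partial_t u&=c_1|z|^{\alpha}e^{u/2} &&\text{on }\{t=0,\ s>0\},\\
\partial_t u&=c_2|z|^{\alpha}e^{u/2} &&\text{on }\{t=0,\ s<0\},
\end{aligned}
\right.
\end{equation}
together with
\begin{equation}\label{energy}
\int_{\R^2_+}|z|^{2\alpha}e^u\,ds\,dt<\infty,\qquad
\int_{\partial\R^2_+}|z|^{\alpha}e^{u/2}\,ds<\infty .
\end{equation}
As in \cite{JWZ}, solutions belong to $C^2(\R^2_+)\cap C^1(\overline{\R^2_+}\setminus\{0\})$ and are continuous at $0$. The metric $|z|^{2\alpha}e^u|dz|^2$ then has Gauss curvature $1/2$, finite area and finite perimeter, and the two boundary rays have geodesic curvatures $-c_1/2$ and $-c_2/2$. Powers of $z$ are taken with $0\le\arg z\le\pi$.

\begin{thm}[\cite{JWZ}]\label{thm2}
If $u$ solves \eqref{eq}--\eqref{energy}, then there are $\lambda>0$ and $z_0=s_0+it_0$ such that
\begin{equation}\label{formula}
e^{u}=\frac{8(\alpha+1)^2\lambda^{2\alpha+2}}{\bigl(\lambda^{2\alpha+2}+|z^{\alpha+1}-z_0|^2\bigr)^2},
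\qquad t_0=\frac{c_1\lambda^{\alpha+1}}{\sqrt2}.
\end{equation}
Moreover:
\begin{enumerate}
\item if $\alpha$ is an integer, then $c_2=(-1)^\alpha c_1$, and $s_0$ is unrestricted;
\item if $\alpha$ is not an integer, then $c_1,c_2$ are unrestricted, and
\[
s_0=\frac{\lambda^{\alpha+1}(c_1\cos\pi\alpha-c_2)}{\sqrt2\,\sin\pi\alpha}.
\]
\end{enumerate}
Conversely, all these functions are solutions. The metric $|z|^{2\alpha}e^u|dz|^2$ has a second corner of order $\alpha$ at $\infty$, so it is one of the metrics in Theorem \ref{thm1}.
\end{thm}

For $\alpha=0$ and $c_1=c_2$ this is a theorem of Li and Zhu \cite{LZ}. The corresponding results in the whole plane are due to Chen and Li \cite{CL} and, with a singular weight, to Prajapat and Tarantello \cite{PT}. Complex analytic approaches were developed by Chou and Wan \cite{CW}, Hang and Wang \cite{HW}, and Eremenko \cite{E}.

The difficulty in Theorem \ref{thm2} is that nothing pointwise is assumed at infinity. In \cite{JWZ} the decay rate of $u$ is found by means of Brezis--Merle estimates, potential theory, a Pohozaev identity and, when some $c_i$ is positive, the method of moving spheres. A second proof is contained in the work of G\'alvez, Jim\'enez and Mira \cite{GJM}. They put the developing map into one of three normal forms, according to the relative position of the two boundary circles. They then analyze these forms near the singular point, using the theorems of Marty and Montel, and exclude an essential singularity. Their result is more general: it allows curvature of any sign and assumes only finite area. We do not reprove that extension.

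Our proof of Theorem \ref{thm2} runs as follows. In the coordinate $w=\log z$, write the metric as $h^{-2}|dw|^2$. Then $q=h_{ww}/h$ extends to a periodic entire function, and the task is to show that $q$ is constant. Every solution of $\psi''=q\psi$ satisfies $|\psi|^2\le Ch$. Integrating the equation across the strip shows that the mean of $\log h$ grows at most linearly. Hence a Floquet solution $\psi$ is a \emph{finite} sum of exponentials, so $q=\psi''/\psi$ is bounded, and therefore constant. This treats $0$ and $\infty$ at once, for all $\alpha,c_1,c_2$, with no pointwise estimate of $u$ and no study of the developing map. It uses only boundary regularity and elementary function theory.

Several ingredients are borrowed. The function $q$, its reflection, and the recovery of the metric from $h_{ww}=qh$ appear in \cite{JWZ}, following \cite{T}; see also \cite{HW}. The logarithmic coordinate is used in \cite{GJM}, and factoring out the monodromy is standard \cite{CW,GJM}. Lemma \ref{lm-dom} is a form of Liouville's representation formula, and Proposition \ref{prop-mean} is the Ahlfors--Shimizu computation of Nevanlinna theory with boundary terms. Eremenko \cite{E} passes from area growth to the growth of solutions of a linear equation in the plane. Li, Mu, Nie, Shi, Wei and Xu \cite{LMN} use circular means and a dominated holomorphic lift at an interior puncture, where the monodromy is unitary. At a corner the monodromy is not known in advance to be unitary. What we add is the observation that one eigenvector of it, controlled through \eqref{energy}, is enough.

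\section{The projective connection on a strip}\label{sec2}

Put $\beta=\alpha+1>0$, $w=x+iy$ and $S=\{0<y<\pi\}$. For a solution $u$ of \eqref{eq}--\eqref{energy}, define on $\overline S$
\[
h(w)=e^{-\beta x}\,e^{-u(e^w)/2},
\qquad\text{so that}\qquad
h^{-2}|dw|^2=|z|^{2\alpha}e^u|dz|^2\quad(z=e^w).
\]
The equation becomes $\Delta\log h=\frac12h^{-2}$, that is,
\begin{equation}\label{h-eq}
h\Delta h-|\nabla h|^2=4\bigl(hh_{w\bar w}-h_wh_{\bar w}\bigr)=\tfrac12 .
\end{equation}
Since $\partial_y=|z|\partial_t$ on $y=0$ and $\partial_y=-|z|\partial_t$ on $y=\pi$, the boundary conditions become
\begin{equation}\label{h-bd}
h_y(x,0)=-\frac{c_1}2,\qquad h_y(x,\pi)=\frac{c_2}2 .
\end{equation}
The conditions \eqref{energy} read
\begin{equation}\label{h-en}
\int_S h^{-2}\,dx\,dy<\infty,\qquad
\int_{\R}\Bigl(\frac1{h(x,0)}+\frac1{h(x,\pi)}\Bigr)dx<\infty .
\end{equation}

We recall the standard local regularity for $\Delta v=f$ with $v_y=g$ on a flat piece of boundary (see \cite{Li}). For $0<\gamma<1$, the solution is of class $C^{\gamma}$, $C^{1,\gamma}$, $C^{2,\gamma}$ up to that piece if $(f,g)$ lies in $L^\infty\times L^\infty$, $L^\infty\times C^{\gamma}$, $C^{\gamma}\times C^{1,\gamma}$, respectively. In each case the norm of $v$ on a smaller domain is bounded by a constant times the sum of $\sup|v|$ and the norms of the data. Applying this successively to $v=-2\log h$ gives $h\in C^2(\overline S)$. In the interior $h$ is smooth.

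Now set
\[
q=\frac{h_{ww}}h=\frac{h_{xx}-h_{yy}-2ih_{xy}}{4h}.
\]
Then $-2q=v_{ww}-\frac12v_w^2$ is the projective connection of the metric $e^v|dw|^2$, in the sense of \cite{T}.

\begin{lm}\label{lm-q}
The function $q$ extends to an entire function with
\[
q(\bar w)=\overline{q(w)},\qquad q(w+2\pi i)=q(w).
\]
This remains true if $\frac12$ in \eqref{h-eq} is replaced by any constant.
\end{lm}

\begin{proof}
Applying $\partial_w$ to \eqref{h-eq} gives $hh_{ww\bar w}-h_{ww}h_{\bar w}=0$, so $q$ is holomorphic in $S$. By \eqref{h-bd}, $h_{xy}=0$ on $\partial S$, so $q$ is real there. Schwarz reflection in the lines $y=k\pi$, $k\in\Z$, gives the extension. It is periodic because reflection in $y=0$ followed by reflection in $y=\pi$ is translation by $2\pi i$.
\end{proof}

Consequently the solutions of
\begin{equation}\label{ode}
\psi''=q\psi
\end{equation}
are entire and form a two-dimensional complex vector space. This space is preserved by $\psi\mapsto\overline{\psi(\bar w)}$ and by $\psi\mapsto\psi(w+2\pi i)$.

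\begin{lm}\label{lm-dom}
For each solution $\psi$ of \eqref{ode} there is a constant $C$ such that
\[
|\psi(x+iy)|^2\le C\,h(x,|y|)\qquad\text{for } x\in\R,\ |y|\le\pi .
\]
\end{lm}

\begin{proof}
In $S$ let $W=h\psi'-h_w\psi$. Then $W_w=h\psi''-h_{ww}\psi=0$. Also
\[
\Bigl(\frac\psi h\Bigr)_w=\frac W{h^2},\qquad
\Bigl(\frac Wh\Bigr)_{\bar w}=-\Bigl(\frac{h_w}{h}\Bigr)_{\bar w}\psi=-\frac{\psi}{8h^2},
\]
the last equality by \eqref{h-eq}. Since $\partial_w$ annihilates both $\overline\psi$ and $W$,
\[
\partial_w\,\frac{|\psi|^2+8|W|^2}{h}
=\overline\psi\,\frac{W}{h^2}-8W\,\frac{\overline\psi}{8h^2}=0 .
\]
The real function $(|\psi|^2+8|W|^2)/h$ is therefore constant. This proves the bound for $0\le y\le\pi$. For negative $y$, apply it to $\overline{\psi(\bar w)}$.
\end{proof}

\section{Asymptotic behavior in the mean}

The following estimate is the only place where the energy conditions are used. We write $\log^+=\max(\log,0)$.

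\begin{prop}\label{prop-mean}
There is a constant $C$ such that
\[
\int_{\xi-1}^{\xi+1}\!\int_0^\pi\log^+h\,dy\,dx\le C(1+|\xi|)\qquad\text{for all }\xi\in\R .
\]
\end{prop}

\begin{proof}
Let $m(x)=\int_0^\pi\log h(x,y)\,dy$. From $\Delta\log h=\frac12h^{-2}$ and \eqref{h-bd},
\[
m''(x)=\frac12\int_0^\pi h^{-2}\,dy-\frac{c_1}{2h(x,0)}-\frac{c_2}{2h(x,\pi)} .
\]
By \eqref{h-en}, $m''\in L^1(\R)$. Hence $m'$ is bounded and $|m(x)|\le C(1+|x|)$. Now integrate the inequality $\log^+h\le\log h+h^{-2}$ over the rectangle and use \eqref{h-en} once more.
\end{proof}

\section{The exact value of $q$}

\begin{prop}\label{prop-const}
The function $q$ is a real constant.
\end{prop}

\begin{proof}
Translation by $2\pi i$ is an invertible linear map on the solution space of \eqref{ode}. Choose an eigenvector $\psi\not\equiv0$ and write its eigenvalue as $e^{2\pi i\rho}$ with $\rho\in\C$. The entire function $E=e^{-\rho w}\psi$ has period $2\pi i$, so it has a Laurent expansion
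\[
E(w)=\sum_{n\in\Z}a_ne^{nw}.
\]
By Lemma \ref{lm-dom},
\[
\log^+|E(x+iy)|\le\tfrac12\log^+h(x,|y|)+C(1+|x|)\qquad\text{for }|y|\le\pi .
\]
The function $\log^+|E|$ is nonnegative and subharmonic. Its value at $\xi+i\eta$ is at most its mean over the unit disk about that point, and this disk lies in the period rectangle $[\xi-1,\xi+1]\times[\eta-\pi,\eta+\pi]$. By periodicity and Proposition \ref{prop-mean},
\[
\log^+|E(\xi+i\eta)|\le\frac1\pi\int_{\xi-1}^{\xi+1}\!\int_{-\pi}^{\pi}\log^+|E|\,dy\,dx\le N(1+|\xi|),
\]
with $N$ independent of $\xi$ and $\eta$. Cauchy's inequalities give $|a_n|e^{n\xi}\le e^{N(1+|\xi|)}$ for all $\xi\in\R$. Letting $\xi\to\pm\infty$, we find $a_n=0$ for $|n|>N$.

Let $n_-$ and $n_+$ be the smallest and largest indices with $a_n\neq0$. Then, uniformly in $y$,
\[
q=\frac{\psi''}{\psi}=\frac{\sum_n(\rho+n)^2a_ne^{nw}}{\sum_na_ne^{nw}}\longrightarrow(\rho+n_\pm)^2
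\qquad\text{as }x\to\pm\infty .
\]
The periodic entire function $q$ is thus bounded, hence constant. It is real on $\R$ by Lemma \ref{lm-q}.
\end{proof}

The value of the constant is fixed by the corner at the origin.

\begin{prop}\label{prop-form}
We have $q=\beta^2/4$, and there are real constants $a>0$, $b$, $p_1$, $p_2$ such that
\begin{equation}\label{h-form}
h=ae^{-\beta x}+be^{\beta x}-p_1\cos\beta y-p_2\sin\beta y .
\end{equation}
\end{prop}

\begin{proof}
As $q$ is a real constant, $h_{ww}=qh$ means that $h_{xy}=0$ and $h_{xx}-h_{yy}=4qh$. The first equation gives $h=A(x)+B(y)$. The second then gives
\[
A''-4qA=B''+4qB=\kappa
\]
for some constant $\kappa$. Since $u$ is continuous at $0$ and $\beta>0$,
\[
e^{\beta x}A(x)\longrightarrow a:=e^{-u(0)/2}>0\qquad\text{as }x\to-\infty .
\]
But $A$ is bounded if $q<0$, a polynomial if $q=0$, and a linear combination of $1$ and $e^{\pm2\sqrt q\,x}$ if $q>0$. Hence $4q=\beta^2$. Replacing $A,B$ by $A+\kappa/\beta^2$, $B-\kappa/\beta^2$, we get $A''=\beta^2A$ and $B''=-\beta^2B$, which is \eqref{h-form}.
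\end{proof}

\section{Proof of the main theorems}

The two proofs below are independent of each other. The first allows Gauss curvature of any sign and relies only on Section \ref{sec2}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Map the disk conformally onto $S$, sending $1$ to $x=-\infty$ and $-1$ to $x=+\infty$, and put $\beta_j=\alpha_j+1$. A metric $h^{-2}|dw|^2=e^v|dw|^2$ has Gauss curvature $K=h\Delta h-|\nabla h|^2$ and geodesic curvature $\pm h_y$ on $\partial S$. It has the required corners exactly when $v-2\beta_1x$ and $v+2\beta_2x$ have finite limits $\ell_1$ and $\ell_2$, uniformly in $y$, as $x\to-\infty$ and $x\to+\infty$, respectively. If $\beta_1=\beta_2$, then $h=\cosh\beta_1x$ is an example.

Conversely, suppose such a metric is given. As $T\to-\infty$, the functions
\[
v_T(w)=v(w+T)-2\beta_1(x+T)-\ell_1
\]
tend to $0$ uniformly on $[-2,2]\times[0,\pi]$. With $\varepsilon=e^{\beta_1T+\ell_1/2}\to0$, they satisfy
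\[
-\Delta v_T=2K\varepsilon^2e^{2\beta_1x+v_T},\qquad
\partial_yv_T=\mathrm{const}\cdot\varepsilon\,e^{\beta_1x+v_T/2}\quad\text{on }y=0\text{ and on }y=\pi .
\]
The three estimates recalled in Section \ref{sec2}, applied in turn, give $v_T\to0$ in $C^2([-1,1]\times[0,\pi])$. Therefore $q=\frac14v_w^2-\frac12v_{ww}$ tends to $\beta_1^2/4$ as $x\to-\infty$, uniformly in $y$. In the same way it tends to $\beta_2^2/4$ as $x\to+\infty$. By Lemma \ref{lm-q}, $q$ is a bounded entire function, so $\beta_1=\beta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Substituting \eqref{h-form} into \eqref{h-eq} gives
\begin{equation}\label{det}
\beta^2\bigl(4ab-p_1^2-p_2^2\bigr)=\tfrac12 .
\end{equation}
In particular $b>0$. Define $z_0=s_0+it_0$ and $\lambda>0$ by
\[
z_0=\frac{p_1+ip_2}{2b},\qquad \lambda^\beta=\frac1{2\sqrt2\,\beta b}.
\]
Then \eqref{det} says that $a/b=\lambda^{2\beta}+|z_0|^2$. Since $z^\beta=e^{\beta w}$, we obtain
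\[
e^{-u/2}=e^{\beta x}h=b\bigl(\lambda^{2\beta}+|z^\beta-z_0|^2\bigr).
\]
As $b^{-2}=8\beta^2\lambda^{2\beta}$, this is the formula for $e^u$ in \eqref{formula}.

Next, $h_y=2\beta b\,(s_0\sin\beta y-t_0\cos\beta y)$ and $1/(4\beta b)=\lambda^\beta/\sqrt2$. Because $\beta=\alpha+1$, the boundary conditions \eqref{h-bd} are equivalent to
\[
t_0=\frac{c_1\lambda^\beta}{\sqrt2},\qquad
t_0\cos\pi\alpha-s_0\sin\pi\alpha=\frac{c_2\lambda^\beta}{\sqrt2}.
\]
If $\alpha$ is an integer, the second equation reduces to $c_2=(-1)^\alpha c_1$. Otherwise it determines $s_0$ as in (2).

Conversely, let $\lambda$ and $z_0$ be as in the theorem. Reading the computation backwards gives a positive $h$ satisfying \eqref{h-eq} and \eqref{h-bd}. It is comparable to $e^{\beta|x|}$, so \eqref{h-en} holds, and $u$ is continuous at $0$ by \eqref{formula}.

Finally, in the coordinate $\zeta=-1/z$ the metric is
\[
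\frac{8\beta^2\lambda^{2\beta}}{\bigl(\lambda^{2\beta}|z|^{-2\beta}+|1-z_0z^{-\beta}|^2\bigr)^2}\;|\zeta|^{2\alpha}|d\zeta|^2 .
\]
The first factor has a positive limit as $\zeta\to0$. Hence $\infty$ is a corner of order $\alpha$.
\end{proof}

\begin{thebibliography}{LMN}

\bibitem[CL]{CL} W. Chen and C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991), 615--622.

\bibitem[CW]{CW} K. S. Chou and T. Y. H. Wan, \emph{Asymptotic radial symmetry for solutions of $\Delta u+e^u=0$ in a punctured disc}, Pacific J. Math. \textbf{163} (1994), 269--276; correction, ibid. \textbf{171} (1995), no. 2.

\bibitem[E]{E} A. Eremenko, \emph{A Toda lattice in dimension 2 and Nevanlinna theory}, J. Math. Phys. Anal. Geom. \textbf{3} (2007), 39--46; arXiv:math/0411151.

\bibitem[GJM]{GJM} J. A. G\'alvez, A. Jim\'enez and P. Mira, \emph{The geometric Neumann problem for the Liouville equation}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 577--599; arXiv:1104.2454.

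\bibitem[HW]{HW} F. Hang and X. Wang, \emph{A new approach to some nonlinear geometric equations in dimension two}, Calc. Var. Partial Differential Equations \textbf{26} (2006), 119--135.

\bibitem[JWZ]{JWZ} J. Jost, G. Wang and C. Zhou, \emph{Metrics of constant curvature on a Riemann surface with two corners on the boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 437--456; arXiv:0712.3162.

\bibitem[LMN]{LMN} F. Li, J. Mu, Z. Nie, Y. Shi, C. Wei and B. Xu, \emph{Conical singularities of Toda solutions with one finite-energy component and classification on the punctured plane}, arXiv:2611.11919.

\bibitem[LZ]{LZ} Y. Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem[Li]{Li} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.

\bibitem[PT]{PT} J. Prajapat and G. Tarantello, \emph{On a class of elliptic problems in $\R^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 967--985.

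\bibitem[T]{T} M. Troyanov, \emph{Metrics of constant curvature on a sphere with two conical singularities}, Differential Geometry (Pe\~n\'{\i}scola, 1988), Lecture Notes in Math. 1410, Springer, 1989, 296--306.

\end{thebibliography}

\end{document}
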